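\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\itm}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{On higher Massey products and the formality of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wt X$ be the blow-up of a closed manifold $X$ along a submanifold $M$ of codimension $2k+2$. We prove that every obstruction of order $n\le k$ to the rational formality of $M$, for instance an essential $n$-tuple Massey product, obstructs the formality of $\wt X$. The bound is optimal for every $n$, already for symplectic $4$-manifolds in projective spaces. For $n\ge4$ the Massey product itself can disappear, however large $k$ is. For simply connected manifolds and large $k$, the blow-up is formal if and only if the embedding is formal.
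\end{abstract}
\maketitle

\section*{Introduction}

Let $M\subset X$ be a submanifold with a complex normal bundle of rank $k+1$, and let $\wt X$ be the blow-up of $X$ along $M$. We determine the codimension in which the non-formality of $M$ must pass to $\wt X$.

This inheritance problem was posed by Babenko and Taimanov \cite{BT1}. Rudyak and Tralle \cite[4.9, 4.10]{RT} proved that an essential triple Massey product in $M$ gives one in $\wt X$ if $k\ge3$, or if $k\ge2$ and one of the entries comes from $X$. They were unable to extend their key step to longer products \cite[\S6]{RT}. Babenko and Taimanov \cite{BT2} treated matrix triple products for $k\ge3$, $n$-tuple products of one-dimensional classes for $k\ge n$, and strictly irreducible quadruple products in a codimension depending on their degree. Lambrechts and Stanley \cite{LS} constructed a model of $\wt X$ in the stable range. They also announced there that the blow-up of a large enough projective space along a symplectic manifold $M$ is formal if and only if $M$ is. The obstructions which come from $X$ are well understood \cite{C,MSZ2,Em}, because $\wt X\to X$ has degree one. There is no such map from $\wt X$ to $M$.

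We measure non-formality by its order. A space is \emph{$A_n$-formal} if its cochains have a minimal $A_\infty$-model with $m_3=\dots=m_n=0$. Such a space has no essential Massey products of order at most $n$. Our main result, Theorem 3.6, says that \emph{if $k\ge n$ and $M$ is not $A_n$-formal, then $\wt X$ is not $A_n$-formal}. Nothing is assumed about degrees, indeterminacy, fundamental groups, Chern classes or $\dim M$. The coefficients lie in any field of characteristic zero or $p\ge n-1$. For a Massey product, each entry which comes from $X$ lowers the bound on $k$ by one, as long as no two such entries are adjacent (Theorem 3.8).

The bound $k\ge n$ is optimal, even in the symplectic category. For every $n\ge3$ we give a symplectic $4$-manifold with an essential $n$-tuple product such that \emph{the blow-up of $\CP^{k+3}$ along it, $k\ge2$, is formal if and only if $k<n$} (Theorem 5.6). In particular, the bound $k\ge3$ of \cite{RT,BT2} cannot be lowered.

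One might hope for the literal analog of \cite[4.9]{RT}, with an essential $n$-tuple product in $\wt X$ as the conclusion. \emph{This is false for every $n\ge4$, in all large codimensions} (Theorem 6.5). Finally, if $M$ and $X$ are simply connected and $2k\ge3\dim M$, then \emph{$\wt X$ is formal if and only if the embedding $M\to X$ is a formal map} (Theorem 4.2).

We take from \cite{RT} the idea of passing through the Thom space of the exceptional divisor. We combine it with the known description of formality in terms of the Euler derivation, which makes the problem linear. The new step is Lemma 2.1. It transfers homotopy derivations from a Thom space to its base, at the cost of one power of the Euler class for each argument.

\medskip
Cochains are normalized singular cochains over a field $\F$, and $\F=\Q$ in Sections 4--6. Manifolds are closed, connected and oriented. We put $m=\dim M$ and assume $k\ge1$. Signs dictated by the Koszul rule are omitted. We freely use homotopy transfer and the equivalence between the homotopy categories of differential graded algebras (DGAs) and of $A_\infty$-algebras \cite{LH}. Over $\Q$ we do the same for commutative DGAs and $C_\infty$-algebras \cite{CG,LV}.

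\section{Preliminaries on Massey products and formality}

In this section algebras need not have a unit.

\itm{1.1. Definition}
Let $A$ be a DGA and let $\alpha_1,\dots,\alpha_n\in H(A)$ be homogeneous, $n\ge3$. Consider strictly upper triangular matrices $x$ of size $n+1$ over $A$ with $|x_{ab}|=1+\sum_{a\le j<b}(|\alpha_j|-1)$. We grade the rows and columns so that $x$ has total degree $1$, and put $F(x)=dx+x^2$. The $r$-th diagonal $x_{[r]}$ consists of the entries with $b-a=r$. We call $x$ a \emph{defining system} if $x_{j,j+1}$ represents $\alpha_j$ and $F(x)_{[r]}=0$ for $r<n$. Its \emph{value} is the class of $F(x)_{1,n+1}$. Up to sign, the set of all values is the Massey product $\langle\alpha_1,\dots,\alpha_n\rangle$ of \cite{K}. Following \cite{RT}, we call it \emph{essential} if it is non-empty and misses $0$.

\medskip
For an $A_\infty$-algebra one puts $F(x)=\sum\pm m_j(x,\dots,x)$. An $A_\infty$-morphism $f$ takes $x$ to $f_*x=\sum\pm f_j(x,\dots,x)$, and
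\[
F(f_*x)=f_1F(x)+\sum_{j\ge2}\sum\pm f_j(x,\dots,F(x),\dots,x).\tag{1.2}
\]
Hence Massey products can be computed in any $A_\infty$-model.

\itm{1.3. Definition}
Let $3\le n\le\infty$. A DGA is \emph{$A_n$-formal} if it has a minimal $A_\infty$-model with $m_j=0$ for $3\le j\le n$. A space is $A_n$-formal if its cochain algebra is.

\medskip
For $n=\infty$ this is formality. Over $\Q$ it agrees with formality in the sense of Sullivan \cite{Sa,CPRW}. An $A_n$-formal algebra has no essential products of order at most $n$. Indeed, if such a product is non-empty, then in the above model the matrix concentrated on the first diagonal is a defining system with value $0$.

\itm{1.4. Definition}
Let $Q$ be a DG bimodule over $A$. The spaces $\Hom(A^{\otimes j},Q)$ carry the internal differential $\partial$ and the Hochschild differential
\[
(\delta f)(a_1,\dots,a_{j+1})=a_1f(a_2,\dots)+\sum_{s=1}^j(-1)^sf(\dots,a_sa_{s+1},\dots)+(-1)^{j+1}f(\dots,a_j)a_{j+1},
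\]
which commute. Let $D_n(A,Q)$ be the product total complex of the columns $1\le j\le n$, where $f\in\Hom(A^{\otimes j},Q)$ has total degree $|f|+j-1$. An \emph{$n$-derivation} is a cocycle of this complex, that is, a sequence $\phi=(\phi_1,\dots,\phi_n)$ with $\partial\phi_1=0$ and $\partial\phi_j=\delta\phi_{j-1}$. Through $\phi_1$ it induces a map $H(A)\to H(Q)$. An \emph{Euler $n$-derivation} of $A$ is an $n$-derivation $A\to A$ of degree $0$ which induces $E(\alpha)=|\alpha|\alpha$.

\medskip
For an $A_\infty$-morphism $f:A\to A'$, let $D_n(f)$ be the complex of coderivations of the bar constructions along $f$, truncated to at most $n$ arguments. For a morphism of DGAs this is $D_n(A,A')$. The filtration by columns shows that all these complexes are invariant under quasi-isomorphisms in both variables.

The following criterion is due in substance to Kaledin and Lunts \cite{Ka,Lu}; see \cite{Man,Em} for Euler classes and for general coefficients. We recall the proof because it is used again in Section 4.

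\begin{stm}{1.5. Proposition}
Let $3\le n\le\infty$, and let $1,\dots,n-2$ be invertible in $\F$. Then $A$ is $A_n$-formal if and only if it has an Euler $n$-derivation.
\end{stm}

\begin{proof}
We pass to a minimal model $(H,m)$. An Euler $n$-derivation becomes a coderivation $\theta$ with $\theta_1=E$ such that $[m,\theta]$ vanishes on at most $n$ arguments. We have $[E,m_j]=(2-j)m_j$. So $\theta=E$ will do if $m_3=\dots=m_n=0$.

Conversely, conjugation by the coalgebra automorphism with components $\mathrm{id}$ and $g_j$ keeps $\theta_1,\dots,\theta_{j-1}$ and adds $(j-1)g_j$ to $\theta_j$. Thus we can make $\theta_j=0$ for $2\le j<n$, and in characteristic zero also for $j=n$. Since $m_1=0$, the equation $[m,\theta]=0$ now reads $(j-2)m_j=0$ for $j\le n$.
\end{proof}

\itm{1.6. Remark}
For simply connected spaces we can pass to augmentation ideals. Let $C\to A$ be a morphism of augmented DGAs with $H^{\le1}(\bar C)=0$. The cohomology of $D_n(\bar C,\F)$ lies in degrees $\le-2$. Hence restriction gives a natural map
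\[
H^0D_n(C,A)\to H^0D_n(\bar C,A)\cong H^0D_n(\bar C,\bar A).
\]

\section{Thom spaces and derivations}

Let $A$ be a unital DGA, and let $e$ be a central closed variable of degree $2$. If $A=C^*(M)$, then the ideal $eA[e]$ models the reduced cochains of $M_+\wedge\CP^\infty$. This is the Thom space of the universal line bundle over $M\times\CP^\infty$.

\begin{stm}{2.1. Lemma}
Let $n<\infty$, and let $Q$ be a unital DG bimodule over $A[e]$; the two actions of $e$ need not agree. There is a chain map
\[
\Psi:D_n(eA[e],Q)\to D_n(A,Q)
\]
of degree $2n$, natural in $A$ and $Q$, with the following properties:

{\rm(i)} $(\Psi\phi)_1(a)=\bigl(\phi_1(ea)-a\phi_1(e)\bigr)e^{n-1}$;

{\rm(ii)} if $\phi$ is an $\infty$-derivation defined on all of $A[e]$, then $\Psi\phi$ is cohomologous to $(\phi|_A)e^n$.
\end{stm}

\begin{proof}
We use noncommutative differential forms. Put $\mathbf da=a\otimes1-1\otimes a$. Multiply tensors by multiplying the last factor of one with the first factor of the other. Then $\omega=\mathbf da_2\cdots\mathbf da_j$ lies in $A^{\otimes j}$, and $\omega=1$ for $j=1$. Given $f\in\Hom((eA[e])^{\otimes j},Q)$, set
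\begin{gather*}
f^\flat(b_1,\dots,b_j)=f(eb_1,\dots,eb_j),\qquad G(a,\eta)=f^\flat(a\eta)-af^\flat(\eta),\\
(Tf)(a_1,\dots,a_j)=G(a_1,\omega).
\end{gather*}
Clearly $T\partial=\partial T$. We claim that
\[
T\delta f=-(\delta Tf)\,e.\tag{2.2}
\]
The first term of $(\delta f)^\flat$ is $eb_1f^\flat(b_2,\dots,b_{j+1})$. It is left $A$-linear, so it contributes nothing to $T\delta f$. Each middle term factors through the multiplication of two adjacent factors. Such a multiplication annihilates $\mathbf da_2\cdots\mathbf da_{j+1}$ and its left multiples. Only the last term remains. Since $\omega\,\mathbf da_{j+1}=\omega a_{j+1}\otimes1-\omega\otimes a_{j+1}$, we get
\[
(T\delta f)(a_1,\dots,a_{j+1})=(-1)^{j+1}\bigl(G(a_1,\omega a_{j+1})-G(a_1,\omega)a_{j+1}\bigr)e.
\]
The Leibniz rule for $\mathbf d$ gives
\[
(-1)^j\omega a_{j+1}=-a_2\,\mathbf da_3\cdots\mathbf da_{j+1}+\sum_{s=2}^j(-1)^s\,\mathbf da_2\cdots\mathbf d(a_sa_{s+1})\cdots\mathbf da_{j+1}.
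\]
Substituting this and using $G(a_1,a_2\eta)=G(a_1a_2,\eta)-a_1G(a_2,\eta)$, we obtain (2.2).

Right multiplication by $e$ is an $A$-bimodule endomorphism of $Q$. So, by (2.2), the map
\[
(\Psi\phi)_j=(-1)^{j-1}(T\phi_j)\,e^{n-j},\qquad1\le j\le n,
\]
commutes with $\partial$ and $\delta$. It satisfies (i).

To prove (ii), recall that $D_\infty(A[e],Q)$ is the complex of bimodule maps to $Q$ from the bar resolution of the bimodule $\ker(A[e]\otimes A[e]\to A[e])$. By naturality we may replace $Q$ by a K-injective resolution. Then every class is represented by a map from the kernel itself, that is, by a strict derivation $(\phi_1,0,0,\dots)$. For such a derivation $\Psi\phi=(\phi|_A)e^n$ by (i).
\end{proof}

\section{Applications to blow-up}

\itm{3.1. Recollection}
Let $i:M\to X$ be an embedding with a complex normal bundle $\nu$ of rank $k+1$. Let $q:\wt X\to X$ be the blow-up, $\wt i:\wt M\to\wt X$ the exceptional divisor and $p:\wt M=\mathbb P(\nu)\to M$ the projection. Let $\chi\in H^2(\wt M)$ be the Euler class of the normal bundle of $\wt i$. Then
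\[
H^*(\wt M)=\bigoplus_{l=0}^k\chi^lp^*H^*(M),\qquad
H^*(\wt X)=q^*H^*(X)\oplus\bigoplus_{l=1}^k\wt i_!\bigl(\chi^{l-1}p^*H^*(M)\bigr),
\]
each summand being a copy of $H^*(M)$ or $H^*(X)$. Moreover $\pi_1\wt X=\pi_1X$. See \cite{M,RT}.

\medskip
Put $P=\CP^\infty$ and
\[
Y=(X\times*)\cup(M\times P)\subset X\times P.
\]
Choose a tubular neighborhood $V$ of $M$ and a map $\kappa:X\to X$, homotopic to the identity, whose restriction to $V$ is the projection onto $M$. Let $u:\wt X\to P$ represent the Thom class of $\wt M$ and be constant outside $q^{-1}V$. Then $\rho=(\kappa q,u)$ maps $\wt X$ to $Y$ and $\wt M$ to $M\times P$. We have $H^*(Y)=H^*(X)\oplus eH^*(M)[e]$, and
\[
\rho^*w=q^*w,\qquad\rho^*(e^l\alpha)=\wt i_!(\chi^{l-1}p^*\alpha).\tag{3.2}
\]
Thus $\rho^*$ is an isomorphism in degrees $\le2k+1$.

Let $A=C^*(M)$, $C=C^*(X)$ and $B=C\times_AA[e]=C\oplus eA[e]$. The shuffle map is a morphism of coalgebras \cite[\S17]{EM}. Together with a cocycle generating $H^2(P)$, it gives quasi-isomorphisms of DGAs
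\[
A[e]\longrightarrow\Hom(C_*M\otimes C_*P,\F)\longleftarrow C^*(M\times P)
\]
compatible with the surjections onto $A$. By the Mayer--Vietoris theorem, $B\to A[e]$ is therefore a model of $C^*(Y)\to C^*(M\times P)$.

Quasi-isomorphic DGAs have equivalent derived categories of bimodules. Let $R$ be a semi-free $B$-bimodule corresponding to $C^*(\wt X)$, and let $Q$ be a semi-free $A[e]$-bimodule corresponding to $C^*(\wt M)$. The maps $\rho$ and $\wt i$ give a commutative square
\[
\begin{CD}B@>>>R\\@VVV@VVV\\A[e]@>>>Q\end{CD}\tag{3.3}
\]
in the derived category of $B$-bimodules, whose lower arrow is defined over $A[e]$. By 3.1 the horizontal arrows restrict to isomorphisms
\[
C\oplus\bigoplus_{l=1}^ke^lA\simeq R,\qquad\bigoplus_{l=0}^ke^lA\simeq Q\tag{3.4}
\]
in the derived categories of $C$-bimodules and of $A$-bimodules, respectively. Since $Q$ is also semi-free as an $A$-bimodule, its projections are represented by chain maps of $A$-bimodules $\pi_l:Q\to A$ of degree $-2l$, for $0\le l\le k$.

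An Euler $n$-derivation of $C^*(\wt X)$, composed with $\rho^*$, gives an $n$-derivation $\Phi:B\to R$. We denote its image in $D_n(B,Q)$ by $\phi$. On cohomology $\phi$ induces
\[
w\mapsto|w|\,p^*i^*w,\qquad e^l\alpha\mapsto(2l+|\alpha|)\,\chi^lp^*\alpha.\tag{3.5}
\]

\begin{stm}{3.6. Theorem}
Let $3\le n\le k$, and let $(n-2)!\ne0$ in $\F$. If $\wt X$ is $A_n$-formal, then so is $M$. In particular, if $M$ has an essential $n$-tuple Massey product, then $\wt X$ is not $A_n$-formal, and hence not formal.
\end{stm}

\begin{proof}
By 1.5 we have $\phi$ as above. Then $\pi_n\Psi(\phi|_{eA[e]})$ is an $n$-derivation of $A$ of degree $0$. By 2.1(i) and (3.5) it takes $\alpha\in H^*(M)$ to
\[
\pi_n\bigl((|\alpha|+2)\chi^np^*\alpha-2\chi^np^*\alpha\bigr)=|\alpha|\alpha.
\]
So it is an Euler $n$-derivation, and 1.5 applies.
\end{proof}

\begin{stm}{3.7. Corollary}
Let $\F=\Q$ and let $M$ be non-formal. There is a least finite $n(M)$ such that $M$ is not $A_{n(M)}$-formal, and every blow-up along $M$ with $k\ge n(M)$ is non-formal. If $M$ is simply connected, then $n(M)\le m-2$.
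\end{stm}

\begin{proof}
The Euler $n$-derivations of a minimal model form an inverse system of finite-dimensional affine spaces. If they are all non-empty, then so is their limit, and $M$ is formal by 1.5. In the simply connected case we use 1.6. On reduced cohomology $m_j$ takes values in degrees $\ge j+2$, so it vanishes for $j>m-2$.
\end{proof}

As in \cite[4.10]{RT}, entries which come from $X$ allow a smaller codimension.

\begin{stm}{3.8. Theorem}
Let $(n-2)!\ne0$ in $\F$, and let $\langle\alpha_1,\dots,\alpha_n\rangle\subset H^*(M)$ be essential. Suppose that $s$ of the entries, no two of them adjacent, lie in the image of $i^*$. If $k\ge n-s$, then $\wt X$ is not $A_n$-formal.
\end{stm}

\begin{proof}
Suppose that $\wt X$ is $A_n$-formal, and take $\phi$ as in (3.5). We construct a defining system with value $0$. Put $l_j=0$ for the $s$ chosen entries and $l_j=1$ for the others. Let $l(a,b)=\sum_{a\le j<b}l_j$. Represent the chosen entries by restrictions of cocycles on $X$, and the others arbitrarily. This fixes $x_{[1]}$.

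A matrix $x$ with this first diagonal lifts to the matrix $\hat x=(e^{l(a,b)}x_{ab})$ over $B$. Here $l(a,b)=0$ only at the chosen entries, and there we use the cocycles on $X$. We have $F(\hat x)_{ab}=e^{l(a,b)}F(x)_{ab}$. Up to signs, $\mathrm{id}+\phi$ satisfies the equations of an $A_\infty$-morphism from $B$ to the square-zero extension $B\oplus Q$ on at most $n$ arguments. This is all that (1.2) uses. Write the image of $\hat x$ as $\hat x+\hat y$, and put
\[
y_{ab}=\pi_{n-s}\bigl(e^{l(1,a)}\,\hat y_{ab}\,e^{l(b,n+1)}\bigr).
\]
Let $\Theta$ act on the entry $(a,b)$, where $b-a\ge2$, by the chain map
\[
t\mapsto\pi_{n-s}\bigl(e^{l(1,a)}\phi_1(e^{l(a,b)}t)\,e^{l(b,n+1)}\bigr).
\]
On cohomology this is multiplication by $|t|+2l(a,b)$. Let $W$ be the derivation of the matrix algebra which multiplies the entry $(a,b)$ by $\sum_{a\le j<b}|\alpha_j|+2l(a,b)$. On cohomology, $\Theta-W$ acts as $1-r$ in the degrees of $x_{[r]}$ and as $2-r$ in the degrees of $F(x)_{[r]}$.

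Put $z=y-Wx$ and $d_x=d+[x,\cdot\,]$. We have $d_xWx=WF(x)$. So, if $F(x)$ vanishes on the diagonals $<r$, then (1.2) gives
\[
(d_xz)_{[r]}=(\Theta-W)F(x)_{[r]}.\tag{3.9}
\]

Assume inductively that $F(x)$ and $v=z-d_xh$ vanish on the diagonals $<r$, for some strictly upper triangular $h$. This can be arranged for $r=2$, since $z_{[1]}$ is exact by (3.5). The identity $d_xF(x)=0$ shows that $F(x)_{[r]}$ is closed. Since $d_x^2h=[F(x),h]$ vanishes on the $r$-th diagonal, (3.9) gives
\[
dv_{[r]}=(\Theta-W)F(x)_{[r]}.
\]
Hence $F(x)_{[r]}$ is exact for $3\le r\le n$. For $r=2$ it is exact because $\alpha_j\alpha_{j+1}=0$. Change $x_{[r]}$ so that $F(x)_{[r]}=0$. This does not affect the lower diagonals, and for $r=n$ we are done.

If $r<n$, then $v_{[r]}$ is now closed. Adding cocycles $\xi$ to $x_{[r]}$ adds $(1-r)[\xi]$ to the class of $v_{[r]}$. So we can make $v_{[r]}$ exact, and then make it zero by changing $h_{[r]}$. This completes the induction.
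\end{proof}

\itm{3.10. Remark}
Both theorems apply to $p$-tuple products modulo $p$, the case raised in \cite[\S6]{RT}. We do not know whether they hold in characteristic $p\le n-2$.

\section{Blow-ups of large codimension}

From now on $\F=\Q$. We need a theorem of Fern\'andez and Mu\~noz \cite[Theorem 3.1]{FM}. Suppose that the generators of degrees $j\le s$ of the Sullivan minimal model of a manifold split as $C^j\oplus N^j$, with $d$ zero on $C^j$ and injective on $N^j$. Suppose also that, in the subalgebra they generate, every cocycle of the ideal generated by the $N^j$ is exact in the whole model. If the dimension of the manifold is at most $2s+2$, then it is formal.

\begin{stm}{4.1. Lemma}
Let $X$ be simply connected and $2k\ge m$. Suppose that $\rho^*$ is induced by a morphism $\sigma$ from the Sullivan minimal model of $Y$ to $(H^*(\wt X),0)$. Then $\wt X$ is formal.
\end{stm}

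\begin{proof}
Both $Y$ and $\wt X$ are simply connected. By (3.2), $\rho$ identifies the subalgebras of their minimal models generated in degrees $\le2k$. The standard construction of the model gives generators $C^j\oplus N^j$ such that every cocycle of degree $j$ lies in $C^j$ modulo decomposables. Subtract from each basis element of $N^j$ a cocycle with the same image under $\sigma$. We obtain new generators with $\sigma(N^j)=0$. Every cocycle in the ideal they generate is annihilated by $\sigma$, so its class in $H^*(\wt X)$ is zero. Since $\dim\wt X\le4k+2$, the theorem above applies with $s=2k$.
\end{proof}

We call $i$ \emph{formal} if the DGA morphisms $C^*(X)\to C^*(M)$ and $H^*(X)\to H^*(M)$ are connected by a chain of quasi-isomorphisms of morphisms.

\begin{stm}{4.2. Theorem}
Let $X$ be simply connected.

{\rm(i)} If $2k\ge m$ and $i$ is formal, then $\wt X$ is formal.

{\rm(ii)} If $2k\ge3m$, $M$ is simply connected and $\wt X$ is formal, then $i$ is formal.
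\end{stm}

\begin{proof}
(i) The algebra $B=C\oplus eA[e]$ is formal. So $Y$ is formal, and 4.1 applies.

(ii) We may assume $m\ge2$, and we put $n=m$. Now $\Phi$ and $\phi$ can be taken to be $\infty$-derivations. The proof of 3.6 gives the Euler $n$-derivation $\theta_M=\pi_n\Psi\phi$ of $A$. Composing $\Phi|_C$ with the projection $R\to C$ from (3.4), we get an Euler $\infty$-derivation $\theta_X$ of $C$. We first show that $i^*\theta_X$ and $\theta_Mi^*$ are cohomologous in $D_n(C,A)$.

By (3.3), the map $R\to Q$ is $i^*\oplus\mathrm{id}$ in terms of (3.4). Hence $i^*\theta_X$ is cohomologous to $\pi_0\phi|_C$. On the other hand, $\phi$ can be pulled back along the morphism $C[e]\to B$. By naturality and 2.1(ii), $\theta_Mi^*$ is cohomologous to $\pi_n((\phi|_C)e^n)$. So it suffices to check that $\pi_n(\,\cdot\,e^n)=\pi_0$ in the derived category of $A$-bimodules. On the summand $e^lA$ the left side is the identity for $l=0$ and zero for $0<l\le k-n$. For $l>k-n$ it is an element of the Hochschild cohomology group $HH^{2l}(A,A)$ with $2l>m$. This group is zero, because the normalized Hochschild complex of a minimal model of $A$ lies in degrees $\le m$.

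Next we pass to augmentation ideals by 1.6, and then to minimal models. By the proof of 1.5 we can choose the models so that $\theta_X$ and $\theta_M$ both become $(E,0,\dots)$. Then $m_j=0$ for all $j\ge3$; for $M$ and $j>m$ this holds for degree reasons. The map $i^*$ becomes an $A_\infty$-morphism $f$, with $f_j=0$ for $j\ge m$ again by degree. We have shown that
\[
Ef-fE=\bigl((1-j)f_j\bigr)_j
\]
is a coboundary in $D_n(f)$. This property depends only on the homotopy class of $f$. Indeed, a homotopy is an $A_\infty$-morphism to $\bar H^*(M)\otimes L$, where $L$ is the simplicial cochain algebra of an interval. The derivation $E\otimes1$ acts on this algebra, and both evaluations are quasi-isomorphisms.

Suppose that $2\le r<m$ and $f_j=0$ for $1<j<r$. On $r$ arguments the differential of $D_n(f)$ is then just $\pm\delta$. So $f_r$ is a Hochschild coboundary. A homotopy whose only component has $r-1$ arguments removes $f_r$ and keeps the lower components. After finitely many steps $f=f_1$, and so $i$ is formal.
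\end{proof}

We do not claim that the bound $2k\ge3m$ is optimal.

\section{Application to symplectic manifolds}

The blow-up along a symplectic submanifold is symplectic \cite{M}. An integral symplectic manifold of dimension $m$ embeds symplectically in $\CP^N$ for every $N\ge m+1$ \cite{Gr,T}. The minimal model of $\CP^N$ is $\Lambda(h,y)$ with $dy=h^{N+1}$, and $H^{2N+1}(M)=0$. So a morphism from it to a model of $M$ is determined up to homotopy by the class of the image of $h$. In particular, $i$ is formal if $M$ is. Thus 3.7 and 4.2(i) give explicit bounds in the statement announced in \cite{LS}.

\begin{stm}{5.1. Corollary}
Let $M\subset\CP^N$ be a symplectic submanifold, $N\ge m+1$. If $M$ is formal, then so is the blow-up. If $M$ is not formal and $N>m/2+n(M)$, then the blow-up is not formal.\qed
\end{stm}

We now show that the bound in 3.6 is optimal. The link between the Johnson filtration and Massey products of mapping tori is due to Johnson and Kitano \cite{Ki}. Amor\'os \cite{A} studied the partial formality of symplectic manifolds of the following kind. What is new here is the formality of the blow-ups along them.

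\itm{5.2. Example}
Let $n\ge3$, and let $\Sigma$ be a surface of genus $2n-1$. Let $\Pi$ be the fundamental group of the complement of a disc, with lower central series $\Pi=\Gamma_1\supset\Gamma_2\supset\cdots$. Denote its standard pairs of generators by $x_j,y_j$ for $1\le j\le n$ and $u_j,v_j$ for $1\le j<n$. Put $u_n=x_n$.

By Johnson's theorem \cite{J}, for any $a,b,c\in H_1(\Sigma;\Z)$ there is a diffeomorphism $g$, trivial on the disc and on homology, for which $z\mapsto g(z)z^{-1}$ induces the derivation
\[
z\mapsto(z\cdot a)[b,c]+(z\cdot b)[c,a]+(z\cdot c)[a,b]
\]
of the graded Lie ring of $\Pi$. Let $f_j$ correspond to $(v_j,x_j,u_{j+1})$, for $1\le j<n$. Its derivation takes $u_j$ to $[x_j,u_{j+1}]$ and annihilates all the other generators $x_s,u_s$. Commutators of such automorphisms correspond to brackets of derivations. Hence $f=[f_{n-1},[\dots,[f_2,f_1]]]$ satisfies
\[
f(z)z^{-1}\in\Gamma_n\ \ (z\in\Pi),\qquad f(u_1)u_1^{-1}\equiv[x_1,[\dots,[x_{n-1},x_n]]]\bmod\Gamma_{n+1}.\tag{5.3}
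\]

Let $W$ be the mapping torus of $f$, and put $M_n=W\times S^1$. Let $\theta$ and $\eta$ be the angle forms of the base of $W$ and of $S^1$. Since $f$ is isotopic to an area-preserving map, $W$ has a closed $2$-form $\omega_0$ which is positive on the fibers. We may take its class to be rational. A suitable multiple $\omega$ of $\omega_0+\theta\wedge\eta$ is an integral symplectic form. So $(M_n,\omega)$ embeds symplectically in $\CP^{k+3}$ for every $k\ge2$.

\begin{stm}{5.4. Proposition}
The manifold $M_n$ has an essential $n$-tuple Massey product.
\end{stm}

\begin{proof}
Since $W$ is a retract of $M_n$, it suffices to consider $W$. Let $t\in\pi_1W$ be the stable letter. Let $\alpha_j\in H^1(W)$ be $1$ on $x_j$ and $0$ on $t$ and on the other generators. Let $U$ be the group of rational upper unitriangular matrices of size $n+1$, and let $Z$ be its center. By Dwyer's theorem \cite{D}, $\langle\alpha_1,\dots,\alpha_n\rangle$ is non-empty, resp.\ contains $0$, if and only if there is a homomorphism from $\pi_1W$ to $U/Z$, resp.\ to $U$, with first diagonal $(\alpha_1,\dots,\alpha_n)$.

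Send $x_j$ to the elementary matrix $1+E_{j,j+1}$, and send $t$ and the other generators to $1$. By (5.3) this defines a homomorphism to $U/Z$.

Suppose that $\lambda$ is a homomorphism to $U$ with the given first diagonal, and put $S=\lambda(t)-1$. By (5.3), $S\lambda(z)-\lambda(z)S$ is concentrated in the corner for every $z\in\Pi$. If the first non-zero diagonal of $S$ has number $r\le n-2$, we get
\[
S_{j,j+r}\,\alpha_{j+r}=S_{j+1,j+r+1}\,\alpha_j,\qquad1\le j\le n-r.
\]
The $\alpha_j$ are linearly independent, so $S_{[r]}=0$, which is absurd. Thus $S$ lies on the diagonals $\ge n-1$. As $\lambda(u_1)-1$ lies on the diagonals $\ge2$, it commutes with $S$. But by (5.3) the commutator of $\lambda(t)$ and $\lambda(u_1)$ is $1\pm E_{1,n+1}$, a contradiction.
\end{proof}

Consider the algebra $H=H^*(\Sigma)\otimes\Lambda(\theta,\eta)$. Let $K$ be the ideal generated by $\theta$ and $H^2(\Sigma)$, and let $I=\theta H^1(\Sigma)\otimes\Lambda(\eta)$. Notice that $KI=0$.

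\begin{stm}{5.5. Lemma}
The manifold $M_n$ has a strictly unital minimal $C_\infty$-model with underlying algebra $H$ and with $m_j=0$ for $3\le j<n$. For $j\ge n$ the operation $m_j$ takes values in $I$ and vanishes when one of its arguments lies in $K$.
\end{stm}

\begin{proof}
Let $\mathfrak p$ be the free Lie algebra on $H_1(\Sigma)$ modulo $\Omega=\sum[x_j,y_j]+\sum[u_j,v_j]$. We give the generators weight $1$. The surface is formal and its cohomology algebra is Koszul. So the Malcev Lie algebra of $\pi_1\Sigma$ is the completion of $\mathfrak p$, the cochain algebra $\mathcal M=\Lambda\mathfrak p^\vee$ is the minimal model of $\Sigma$, and $H^j(\mathcal M)$ has weight $j$; see \cite{PY}. By (5.3), $\Delta=\log f_*$ raises weight by at least $n-1$. The Malcev Lie algebra of $\pi_1W$ is the semidirect product defined by $\Delta$. Its cochain algebra is $(\Lambda(\theta)\otimes\mathcal M,\,d+\theta\Delta^\vee)$. Comparing Wang sequences, we see that this is a model of $W$.

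Choose a weight-preserving contraction of $\mathcal M^{>0}$ onto $\bar H^*(\Sigma)$. Extend it $\Lambda(\theta)$-linearly and perturb it by $\theta\Delta^\vee$; the series terminate because $\theta^2=0$. Homotopy transfer gives $\Lambda(\theta)$-multilinear operations $m_j=m_j^0+\theta m_j^1$ on $\Lambda(\theta)\otimes\bar H^*(\Sigma)$. Here $m^0_j$ has degree $2-j$ and preserves weight, while $m^1_j$ has degree $1-j$ and lowers weight by at least $n-1$. On cohomology, weight equals degree. Hence $m^0_j=0$ for $j\ne2$ and $m_j^1=0$ for $j<n$.

Dually, this structure is a differential $d+\theta D$. Here $D$ is a derivation of degree $0$ of the complete free Lie algebra on $H_1(\Sigma)$ and a generator $r$ of homological degree $1$, with $dr=\Omega$. The values of $D$ on generators have length $\ge n$. Every term of $Dr$ contains $r$ exactly once. So $Dr$ is a sum of brackets of the basis elements of $H_1(\Sigma)$ with elements of degree $1$ and length $\ge n-1$. Therefore there is a derivation $G$ of degree $1$ with $Gr=0$ and $G\Omega=-Dr$, whose values on generators have length $\ge n-1$.

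Conjugation by $1+\theta G$ replaces $D$ by $D+Gd+dG$. The new derivation annihilates $r$, and its values still have length $\ge n$. So $m_j^1$ now has only the component $H^1(\Sigma)^{\otimes j}\to H^1(\Sigma)$. It remains to adjoin the unit over $\Lambda(\theta)$ and to tensor with $\Lambda(\eta)$.
\end{proof}

\begin{stm}{5.6. Theorem}
Let $n\ge3$ and $k\ge2$. The blow-up $\wt X$ of $X=\CP^{k+3}$ along any symplectic embedding of $(M_n,\omega)$ is formal if and only if $k<n$.
\end{stm}

\begin{proof}
For $k\ge n$ apply 5.4 and 3.6, or \cite[Theorem B]{BT2}. Let $k<n$.

The ideal $K$ contains $H^2(W)$, $\theta\eta$ and $H^4(M_n)$, and hence $[\omega]=i^*h$. The manifold $M_n$ has an $S^1$-invariant compatible almost complex structure, so $c_1(M_n)\in H^2(W)$. It follows that $c_j(\nu)\in K$ for all $j\ge1$.

We claim that $\rho^*(e^lt)=0$ for $t\in I$ and $l>k$. The class $\chi^{k+1}$ lies in the ideal generated by the $p^*c_j(\nu)$, $j\ge1$. So $\chi^{k+1}p^*t=0$, and (3.2) proves the claim for $l\ge k+2$. The remaining class $\wt i_!(\chi^kp^*t)$ restricts to zero on $\wt M$, so it is orthogonal to the image of $\wt i_!$. Its pairing with $q^*h^a$ is $\pm\langle t[\omega]^a,[M_n]\rangle$. This vanishes because $t[\omega]=0$ and $|t|<4$. By 3.1 and Poincar\'e duality the claim follows.

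By 5.5, $i^*:H^*(X)\to H$ is a strict $C_\infty$-morphism. As explained before 5.1, it is therefore a model of $i$. Since $H[e]\to H$ is surjective, the fiber product $H^*(X)\oplus eH[e]$ is a $C_\infty$-model of $Y$. In this model an operation $m_j$ with $j\ge3$ vanishes if one of its arguments lies in $H^*(X)$, and it vanishes altogether if $j<n$. For $j\ge n>k$ its values lie in $e^jI[e]$, which $\rho^*$ annihilates. So $\rho^*$ is a strict $C_\infty$-morphism from this model to the algebra $H^*(\wt X)$ with no higher operations. It defines a morphism in the homotopy category of commutative DGAs, and 4.1 applies.
\end{proof}

\section{Massey products which are not inherited}

In this section $n\ge4$. Multiplying the entries of a Massey product by $e$ can enlarge its indeterminacy, and we exploit this. A related effect was found in \cite{MSZ1}, where a quadruple product is killed by a map of non-zero degree.

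\itm{6.1. Example}
Let $c$ run over the cycle $\Z/(n+1)$, let $s=1,2,3$, and let $cc'$ run over the unordered pairs of distinct non-adjacent vertices of the cycle. Take variables $\xi_c,\zeta_{cs},\zeta'_{cs},\beta_{cc'}$ of degrees $4$, $6$, $4n-6$, $4n-4$. Consider the sum of cyclic words
\[
\xi_0[\xi_1,[\dots,[\xi_{n-1},\xi_n]]]+\sum\xi_c[\zeta_{cs},\zeta'_{cs}]+\sum\beta_{cc'}[\xi_c,\xi_{c'}],
\]
which has degree $4n+4$. Its cyclic derivative $R_\gamma$ with respect to a variable $\gamma$ is a Lie polynomial, because $u[v,w]=[u,v]w$ for cyclic words. As always for cyclic derivatives, $\sum_\gamma[\gamma,R_\gamma]=0$. So we get a free differential Lie algebra on generators $\gamma$, $\gamma^*$ and $\tau$, with
\[
d\gamma=0,\qquad d\gamma^*=R_\gamma,\qquad d\tau=\sum[\gamma,\gamma^*].
\]

It is dual to a minimal $C_\infty$-algebra $H=\Q\oplus V\oplus V^*\oplus\Q\mu$, which satisfies Poincar\'e duality in dimension $4n+7$. The space $V$ has a basis $a_c,z_{cs},z'_{cs},b_{cc'}$ of degrees $5$, $7$, $4n-5$, $4n-3$. Up to order, the only non-zero products of three basis elements are
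\[
a_cz_{cs}z'_{cs}=\pm\mu,\qquad a_ca_{c'}b_{cc'}=\pm\mu.
\]
Let $V_0$ be the span of the $a_c$. The only higher operation is $m_n:V_0^{\otimes n}\to V_0^*$. It vanishes on basis elements with a repeated index. On $n$ distinct basis elements it gives a multiple of $a_c^*$, where $c$ is the missing index. We have $m_n(a_1,\dots,a_n)=\pm a_0^*$. Also $m_n(u,\dots,u)=0$ for $u\in V_0$, because brackets vanish on commuting variables.

A simply connected rational Poincar\'e duality space of odd dimension at least $5$ is realized by a simply connected stably almost complex manifold with any prescribed rational Chern classes. This is Sullivan's realization theorem \cite[13.2]{Su}, in the form given in \cite{Mi}. Let $M$ realize $H$ with zero rational Chern classes.

\begin{stm}{6.2. Proposition}
The product $\langle a_1,\dots,a_n\rangle\subset H^*(M)$ is essential.
\end{stm}

\begin{proof}
The first diagonal alone is a defining system in $H$. In any defining system $x_{[r]}$ has degree $4r+1$, and $H^{4r+1}=0$ for $2\le r\le n-2$. So every value lies in $\pm a_0^*+a_1H+a_nH$. Its product with $a_0$ is $\pm\mu\ne0$.
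\end{proof}

\begin{stm}{6.3. Lemma}
Let $u_1,\dots,u_n\in V_0$ satisfy $u_ju_{j+1}=0$ and $m_n(u_1,\dots,u_n)\ne0$. Then some $a_c$ occurs in none of the $u_j$, and $m_n(u_1,\dots,u_n)$ is a multiple of $a_c^*$.
\end{stm}

\begin{proof}
It suffices to show that at most $n$ indices occur in the $u_j$. The $u_j$ are non-zero and not all proportional. The equation $uv=0$ means that $u\wedge v$ is a combination of the bivectors $a_c\wedge a_{c+1}$. The square of $u\wedge v$ is zero and the cycle has length at least $5$, so the edges which occur have a common vertex. Thus independent vectors $u,v$ satisfy $uv=0$ exactly when they span a \emph{special plane}, one with a basis $a_c,\ \lambda a_{c-1}+\lambda'a_{c+1}$.

Call a vector \emph{axial} if it is a multiple of some $a_c$. A non-axial vector lies in at most one special plane. Indeed, its support is then either an edge, which determines the plane, or it contains $c-1$ and $c+1$, which determines $c$ and $\lambda:\lambda'$. Consequently each maximal run of non-axial $u_j$ lies in one special plane together with its axial neighbors.

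Let $S$ be the set of indices of the axial $u_j$. If $S$ is empty, then at most three indices occur. Otherwise $S$ is an arc of the cycle, and each non-axial $u_j$ is supported in $\{c-1,c,c+1\}$ for some $c\in S$. If $|S|=1$, again at most three indices occur. If $|S|\ge2$, then each non-axial $u_j$ adds at most one index to $S$, and the total is at most $n$.
\end{proof}

\begin{stm}{6.4. Lemma}
For every $k$, the $C_\infty$-algebra $J=eH[e]/(e^{k+1})$ has no essential Massey products of order at most $n$.
\end{stm}

\begin{proof}
Since $m_j=0$ for $2<j<n$, we need only consider $\langle y_1,\dots,y_n\rangle$ with $y_jy_{j+1}=0$. The first diagonal alone is a defining system, so we may assume $m_n(y_1,\dots,y_n)\ne0$. Let $e^{l_j}u_j$ be the component of $y_j$ in $V_0[e]$. Then $u_j\ne0$, $l_j\ge1$ and $L=\sum l_j\le k$. Each $y_j$ has odd degree, so it lies in $(V\oplus\Q\mu)[e]$. The component of $y_jy_{j+1}$ along the $b^*_{cc'}$ is therefore $e^{l_j+l_{j+1}}u_ju_{j+1}$. Hence $u_ju_{j+1}=0$. By 6.3, $m_n(y_1,\dots,y_n)$ is a multiple of $e^La_c^*$, where $a_c$ occurs in no $y_j$.

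Let $z$ and $z'$ range over the spans of the $z_{cs}$ and of the $z'_{cs}$, for this $c$. Since $a_c$ occurs in neither $y_2$ nor $y_3$, each of the conditions $zy_3=0$ and $y_2z'=0$ amounts to at most one linear equation. A perfect pairing of three-dimensional spaces cannot vanish on a pair of planes. So there is a solution with $zz'=a_c^*$. Put
\[
x_{j,j+1}=y_j,\qquad x_{13}=\lambda e^{l_1+l_2+1}z,\qquad x_{3,n+1}=e^{L-l_1-l_2-1}z',
\]
and let the other entries be zero. These elements lie in $J$ and have the required degrees. The only new equations are $x_{13}y_3=0$ and $y_2x_{3,n+1}=0$, and they hold. So $x$ is a defining system. Its value $\pm m_n(y_1,\dots,y_n)\pm\lambda e^La_c^*$ vanishes for a suitable $\lambda\in\Q$.
\end{proof}

\begin{stm}{6.5. Theorem}
For every $n\ge4$ there is a simply connected manifold $M$ of dimension $4n+7$, with an essential rational $n$-tuple Massey product, which has the following property. For every $k\ge2n+4$ it embeds in a sphere with a complex normal bundle of rank $k+1$, in such a way that the blow-up has no essential rational Massey products of order at most $n$.
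\end{stm}

\begin{proof}
Take $M$ from 6.1, so that 6.2 applies. Since $2k>m$, it embeds in $X=S^N$ with $N=m+2k+2$. The normal bundle $\nu$ is stable, so it has a complex structure with zero rational Chern classes.

A nowhere zero section of $\nu$ gives a section $\sigma:M\to\wt M$ with $\sigma^*\chi=0$. It also pushes $\wt i\sigma$ off into $S^N\setminus M$, which is $2k$-connected. So $\wt i\sigma$ is null-homotopic, and $\wt i$ factors up to homotopy through a map $Z=\wt M/\sigma(M)\to\wt X$. We have $\bar H^*(Z)=\bigoplus_{l=1}^k\chi^lp^*H^*(M)$, and $\wt i^*\wt i_!$ is multiplication by $\chi$. By 3.1, $H^*(\wt X)\to H^*(Z)$ is onto, with kernel $H^N(\wt X)$.

A model of $\wt M$ is obtained from a model of $M$ by adjoining $e$ and $y$ with $dy=e^{k+1}$. Since $\sigma^*\chi=0$ and $H^{2k+1}(M)=0$, the section $\sigma$ is modeled by $e,y\mapsto0$. Hence $\Q\oplus J$ is a model of $Z$.

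Consider a non-empty product $\langle\alpha_1,\dots,\alpha_r\rangle\subset H^*(\wt X)$ with $r\le n$. If $\alpha_j=0$, replace all $x_{ab}$ with $a\le j<b$ in a defining system by zero; this gives the value $0$. So we may assume that all entries are non-zero, and therefore of positive degree. If the product has degree $N$, then by Poincar\'e duality we can kill its value by adding a cocycle to $x_{2,r+1}$. If it has degree less than $N$, then 6.4 gives a solution of $F(x)=0$ on $Z$ with the prescribed classes on the first diagonal. This solution lifts to $\wt X$ one diagonal at a time, because the obstructions lie in $H^{<N}(\wt X,Z)=0$.
\end{proof}

\itm{6.6. Remarks}
1. These blow-ups are not $A_n$-formal, by 3.6. So the obstruction of order $n$ is inherited, although no ordinary Massey product of order at most $n$ detects it. We make no claim about longer products or matrix products.

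2. Taking $y_j=ea_j$ in 6.4, we see that the rational $n$-tuple analog of \cite[2.1(iii)]{RT} fails already for the trivial fibration $M\times\CP^k\to M$.

\end{document}
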